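# Sharp Berry–Esseen bounds for self-normalized sums under first-order local dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound for self-normalized sums that assumes only that each summand is independent of the summands outside its neighborhood. It requires no second-order neighborhoods and no finite moments, and it applies in cases where the standardized sum is not asymptotically normal. For a dependency graph of maximum degree $d-1$ it gives the bound $Cd^2\sigma^{-3}\sum_i\mathbb E|X_i|^3$, which is optimal up to the absolute constant $C$. The results contain and strictly improve the self-normalized bounds of Zhang (2021) and of Cai, Shao and Zhang (2026).

## 1. Setting and previous results

Let $(X_i)_{i\in J}$ be real random variables, with $n=|J|<\infty$. Throughout we assume:

**(LD1)** For each $i$ there is a set $A_i\subset J$, with $i\in A_i$, such that $X_i$ is independent of $(X_j)_{j\notin A_i}$.

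The requirement $i\in A_i$ is automatic unless $X_i$ is constant. Write $i\sim j$ if $j\in A_i$ or $i\in A_j$, and put
$$d=\max_i|\{j:j\sim i\}|.$$
For a dependency graph we take $A_i$ to be the closed neighborhood of $i$, so $d$ is the maximum degree plus one.

Let $S=\sum_iX_i$, $Y_i=\sum_{j\in A_i}X_j$, $\bar X=S/n$ and $\bar Y=n^{-1}\sum_iY_i$. We consider three variance estimators:
$$Q_1=Q=\sum_iX_iY_i,\qquad Q_2=Q-n\bar X\bar Y,\qquad Q_3=\sum_i\sum_{j\in A_i}(X_i-\bar X)(X_j-\bar X).$$
Put $W_\ell=S/\sqrt{Q_\ell}$ if $Q_\ell>0$, and $W_\ell=0$ otherwise. Our upper bounds hold under any convention on $\{Q_\ell\le0\}$. The statistic studied in [Z] and [CSZ] is $W_2$.

Let $Z$ be standard normal, with distribution function $\Phi$ and density $\varphi$, and let
$$\Delta(W)=\sup_z|\mathbb P(W\le z)-\Phi(z)|.$$
The letter $C$ denotes absolute constants.

### Previous results

Suppose that $\mathbb EX_i=0$, $\mathbb EX_i^2<\infty$ and $\sigma^2=\operatorname{Var}S>0$. Write
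$$U_i=|X_i|/\sigma,\qquad \gamma=\sum_i\mathbb EU_i^3 .$$
Earlier bounds require one of two second-order conditions. The first is due to Chen and Shao [CS].

**(LD2a)** There are sets $B_i\supset A_i$ such that $(X_j)_{j\in A_i}$ is independent of $(X_j)_{j\notin B_i}$.

Let $\kappa$ bound $|\{j:B_i\cap A_j\ne\emptyset\}|$ and $|\{j:i\in B_j\}|$ for all $i$. Zhang [Z, Theorem 2.1] obtained
$$\Delta(W_2)\le C\big\{(1+\theta)\kappa^2\beta_3+\kappa\beta_2+\beta_0+(1+\theta)\sqrt{\kappa/n}\big\},\tag{1}$$
where
$$\beta_0=\sum_i\mathbb P(\kappa U_i>1),\qquad \beta_2=\sum_i\mathbb E[U_i^2;\kappa U_i>1],\qquad \beta_3=\sum_i\mathbb E[U_i^3;\kappa U_i\le1],$$
$$\theta=\sum_i\sum_{j\in A_i}\mathbb E[U_iU_j;\ \kappa U_i\le1,\ \kappa U_j\le1].$$
For dependency graphs, $\kappa$ can have order $d^3$. The bound stated in [Z] for that case is $Cd^9(1+d^6n^{1/3}\gamma^{2/3})(n^{-1/2}+\gamma)$.

**(LD2b)** For $j\in A_i$ there are sets $A_{ij}\supset A_i$ such that $(X_i,X_j)$ is independent of $(X_k)_{k\notin A_{ij}}$.

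Let $\kappa_*$ be the largest of the numbers $|A_{ij}|$ and $|\{j:i\in A_j\}|$, and let $\tau=\max_k|\{(i,j):j\in A_i,\ k\in A_{ij}\}|$. Cai, Shao and Zhang [CSZ, Theorem 2.2] improved the dependence on neighborhood sizes, at the price of fourth moments:
$$\Delta(W_2)\le C\lambda\Big\{\kappa_*^2\sum_i\|U_i\|_4^3+\kappa_*^{1/2}(\kappa_*+\tau^{1/2})\Big(\sum_i\mathbb EU_i^4\Big)^{1/2}\Big\}.\tag{2}$$
Here $\lambda=\kappa_*\sum_i\mathbb EU_i^2\ge1$. The factors $\theta$ and $\lambda$ can be arbitrarily large even when $d=3$.

To my knowledge, (1) and (2) are the best known self-normalized bounds under local dependence. For independent summands, the optimal bound is due to Bentkus and Götze [BG] and Bentkus, Bloznelis and Götze [BBG]. Studentized time series under physical dependence, a different setting, are treated in [CLZ].

For the *standardized* sum with a dependency graph, Janisch [J] recently proved
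$$\Delta(S/\sigma)\le C\sum_i\mathbb E\min\{dU_i^2,d^2U_i^3\},\tag{3}$$
settling conjectures of Raič and of Janisch and Lehéricy. That paper does not treat self-normalization.

## 2. New results

Call positive numbers $(d_i)_{i\in J}$ *admissible* if
$$\sum_{j\sim i}\frac1{d_j}\le1\qquad\text{for every }i.$$
Since $i\sim i$, this forces $d_i\ge1$. The constant choice $d_i=d$ is admissible. So is the local choice $d_i=\max_{j\sim i}|\{k:k\sim j\}|$. For $s>0$ define
$$L(s)=\sum_i\mathbb E\min\Big\{1,\frac{|X_i|}s,\frac{d_i^2|X_i|^3}{s^3}\Big\}+\frac1s\sum_i\big|\mathbb E[X_i;\,d_i|X_i|\le s]\big|.$$

**Theorem 1.** *Assume only (LD1). For every admissible $(d_i)$ and every $s>0$,*
$$\Delta(W_1)\le C\{L(s)+\mathbb P(Q<s^2)\}.$$
*With the choice $d_i=d$, the same bound holds for $W_2$ and $W_3$.*

If the $X_i$ are centered, then $|\mathbb E[X_i;d_i|X_i|\le s]|\le\mathbb E[|X_i|;d_i|X_i|>s]$, and so
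$$L(s)\le2\sum_i\mathbb E\min\{|X_i|/s,\ d_i^2|X_i|^3/s^3\}.\tag{4}$$

Theorem 1 does not require $Q$ to concentrate. Second-order information is needed only to bound its lower tail. For this purpose let $\mathcal P=\{(i,j):j\in A_i\}$ and
$$\rho=\max_{(i,j)\in\mathcal P}\big|\{(k,l)\in\mathcal P:\ (X_k,X_l)\text{ is not independent of }(X_i,X_j)\}\big|.$$

**Theorem 2.** *Assume (LD1), and let $\ell\in\{1,2,3\}$.*

*(i) If $\mathbb EX_i=0$, $\mathbb EX_i^2<\infty$ and $\sigma>0$, then*
$$\Delta(W_\ell)\le C\sum_i\mathbb E\min\{dU_i^2,\ d^2U_i^3+d\rho\,U_i^4\}\le Cd(d+\sqrt\rho)\,\gamma .$$

*(ii) With no moment assumption, take $d_i=d$, and suppose that $s>0$ satisfies*
$$\sum_{(i,j)\in\mathcal P}\mathbb E[X_iX_j;\ d|X_i|\le s,\ d|X_j|\le s]\ge2s^2.$$
*Then $\Delta(W_\ell)\le C(1+\rho/d^2)L(s)$.*

**Corollary 3.** *Under the hypotheses of Theorem 2(i), the following hold for $\ell=1,2,3$.*

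*(a) Under (LD2a), we have $d\le\kappa$ and, with the same $\beta_2,\beta_3$ as in (1),*
$$\Delta(W_\ell)\le C(d^2\beta_3+d\beta_2).$$

*(b) Under (LD2b), we have $d\le2\kappa_*$ and*
$$\Delta(W_\ell)\le Cd^{3/2}\kappa_*^{1/2}\gamma .$$

*(c) For a dependency graph and every $2<p\le3$,*
$$\Delta(W_\ell)\le C\sum_i\mathbb E\min\{dU_i^2,d^2U_i^3\}\le C\,\frac{d^{\,p-1}}{\sigma^p}\sum_i\mathbb E|X_i|^p .$$

Part (a) removes $\theta$, $\beta_0$ and the term $\sqrt{\kappa/n}$ from (1), and replaces $\kappa$ by $d$.

Part (b) is at most a constant times $\kappa_*^2\gamma$. It therefore removes $\lambda$, the second term and the fourth moments from (2).

Part (c) is the self-normalized counterpart of (3). It applies to $m$-dependent fields on $\mathbb Z^r$, with $d\le(2m+1)^r$.

Section 7 shows that the bound $Cd^2\gamma$ is optimal for every $d$. It also shows that the term $\mathbb P(Q<s^2)$ cannot be dropped from Theorem 1.

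### Method

As in Shao [S] and Zhang [Z], we apply Stein's equation directly to a self-normalized statistic with a truncated denominator. We then smooth and solve an inequality in which $\Delta$ appears on both sides, a classical device (see [B, RR]).

There are two further ingredients.

- A decoupling inequality (Lemma 4) needs only (LD1). Its absorption step is of the same kind as Janisch's inequality for adjacent pairs [J, Section 3], and the weight in (7) also appears there. His argument uses independence for pairs and induction over subgraphs. Ours uses neither.
- Perturbations of the statistic $W$ are measured on the scale $\arctan W$. This controls the random denominator uniformly in $z$, without moment bounds for $S$.

## 3. A decoupling inequality

Let $\mu_i>0$ and $K_{ij}\ge0$ be numbers satisfying
$$\sum_jK_{ij}\le1,\qquad \sum_i\mu_iK_{ij}\le\mu_j.\tag{5}$$
Let $\zeta_i\ge0$ be bounded random variables, and set $M_i=(\sum_jK_{ij}\zeta_j^2)^{1/2}$.

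**Lemma 4.** *Let $R,R_i\ge0$ be random variables such that, for each $i$, $|R-R_i|\le M_i$ and $R_i$ is independent of $\zeta_i$. Put $H(t)=\mathbb P(R\le t)$. Then*
$$\sum_i\mu_i\mathbb E[M_i^2;R\le2M_i]\le3\sum_i\mu_i\mathbb E[\zeta_i^2H(10\zeta_i)].$$

*Proof.* Denote the sum on the left by $\mathcal B$ and the sum on the right by $\mathcal D$. Put
$$\mathcal A=\sum_i\mu_i\mathbb E(9\zeta_i^2-R^2)_+,\qquad \mathcal C=\sum_i\mu_i\mathbb E[\zeta_i^2;R_i\le5\zeta_i].$$
All four quantities are finite. The first condition in (5) gives
$$(9M_i^2-R^2)_+\le\sum_jK_{ij}(9\zeta_j^2-R^2)_+.$$
The second condition then gives
$$5\mathcal B\le\sum_i\mu_i\mathbb E(9M_i^2-R^2)_+\le\mathcal A.\tag{6}$$

If $M_i\ge2\zeta_i$, then $(9\zeta_i^2-R^2)_+\le\frac14(9M_i^2-R^2)_+$. If $M_i<2\zeta_i$ and $R<3\zeta_i$, then $R_i\le5\zeta_i$. Hence, by (6), $\mathcal A\le\mathcal A/4+9\mathcal C$. Thus $\mathcal A\le12\mathcal C$.

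Let $\zeta_i'$ be a copy of $\zeta_i$ independent of everything else. Since $R_i$ is independent of $\zeta_i$, we may replace $\zeta_i$ by $\zeta_i'$ in $\mathcal C$. On the event $\{R_i\le5\zeta_i'\}$ there are two cases:

- if $M_i\ge5\zeta_i'$, then $R\le2M_i$ and $\zeta_i'^2\le M_i^2/25$;
- if $M_i<5\zeta_i'$, then $R\le10\zeta_i'$.

Therefore $\mathcal C\le\mathcal B/25+\mathcal D$. Altogether $5\mathcal B\le\frac{12}{25}\mathcal B+12\mathcal D$, which gives $\mathcal B\le3\mathcal D$. ∎

**Lemma 5.** *Let $T,T_i\ge0$ be random variables such that, for each $i$, $|T-T_i|\le M_i$ and $T_i$ is independent of $\zeta_i$. Suppose that, for some number $\Delta\ge0$, we have $\mathbb P(T\le t)\le10t+2\Delta$ for all $t\ge0$. For $\eta>0$ put*
$$\Psi_i(\eta)=M_i^2\min\{1,M_i/\eta\}\,\mathbf 1\{T\le\eta+M_i\}.\tag{7}$$
*Then*
$$\sum_i\mu_i\mathbb E\Psi_i(\eta)\le600\,(1+\Delta/\eta)\sum_i\mu_i\mathbb E\min\{\zeta_i^2,\zeta_i^3\}.$$

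*Proof.* Let $V$ be uniform on $(0,1)$ and independent of everything else. The variables
$$R=\max\{\eta V,T-\eta\},\qquad R_i=\max\{\eta V,T_i-\eta\}$$
satisfy the hypotheses of Lemma 4. Integrating over $V$ gives $\mathbb E\Psi_i(\eta)=\mathbb E[M_i^2;R\le M_i]$. Moreover,
$$H(t)=\min\{1,t/\eta\}\,\mathbb P(T\le\eta+t)\le\min\{1,\ (20+2\Delta/\eta)t\}.$$
Now apply Lemma 4. ∎

## 4. The Stein solution on the angular scale

Fix $z\in\mathbb R$ and $0<\varepsilon\le1$. Define
$$h(w)=h_{z,\varepsilon}(w)=\frac1\varepsilon\int_z^{z+\varepsilon}\mathbf 1\{w\le t\}\,dt,$$
$$\alpha=\frac1{1+|z|},\qquad \delta(w)=\frac{|\arctan w-\arctan z|}{10}.$$
Let $f$ be the bounded solution of Stein's equation
$$f'(w)-wf(w)=h(w)-\mathbb Eh(Z).$$

**Lemma 6.** *We have $|f|\le\min\{1,4\alpha\}$, $|f'|\le1$ and $|wf(w)|\le1$. The derivative $f'$ is locally Lipschitz, and*
$$|wf'(w)|\le C+\alpha^{-1}\mathbf 1\{\delta(w)\le\alpha\},\tag{8}$$
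$$|f''(w)|\le C+\alpha^{-1}\mathbf 1\{\delta(w)\le\alpha\}+\varepsilon^{-1}\mathbf 1\{\delta(w)\le\varepsilon\}\qquad(w\ne z,z+\varepsilon).\tag{9}$$

*Proof.* We have $f=\varepsilon^{-1}\int_z^{z+\varepsilon}f_t\,dt$, where
$$f_t(w)=\frac{\Phi(w\wedge t)\,(1-\Phi(w\vee t))}{\varphi(w)}.$$
We use the standard bounds [CGS, Lemma 2.3]
$$0<f_t\le\min\{1,1/|t|\},\qquad |f_t'|\le1,\qquad |wf_t(w)|\le1.$$
For $|u-z|\le1$ we have $(1+|u|)^{-1}\le2\alpha$. This proves the first three bounds.

For (8), fix $t\in[z,z+\varepsilon]$. Suppose that $t\ge0$; the case $t<0$ is symmetric, since $f_{-t}(-w)=f_t(w)$. There are three ranges of $w\neq t$.

*If $w>t$ or $w<0$,* then on each of these half-lines $f_t(w)$ is a constant in $[0,1]$ times $m(|w|)$, where
$$m(u)=\frac{1-\Phi(u)}{\varphi(u)}=\int_0^\infty e^{-uy-y^2/2}\,dy .$$
For $u\ge0$ we have $|um'(u)|\le e^{-1}\sqrt{\pi/2}$. Hence $|wf_t'(w)|\le1$.

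*If $0\le w\le t/2$,* then
$$|wf_t'(w)|=w(1-\Phi(t))\Big(1+\frac{w\Phi(w)}{\varphi(w)}\Big)\le te^{-t^2/2}\big(1+\sqrt{2\pi}\,te^{t^2/8}\big)\le C.$$

*If $t/2<w<t$,* then $|wf_t'(w)|\le t\le1/\alpha$. In this range,
$$|\arctan w-\arctan t|\le\frac{t/2}{1+t^2/4}\le\frac3{1+t}\le6\alpha,$$
$$|\arctan t-\arctan z|\le\sup_{|u-z|\le1}\frac1{1+u^2}\le4\alpha.$$
Thus $\delta(w)\le\alpha$.

Averaging over $t$ proves (8). Stein's equation shows that $f'$ is locally Lipschitz and that $f''=f+wf'+h'$. This gives (9). ∎

## 5. Proof of Theorem 1

We shall prove that, with $L=L(1)$,
$$\Delta(W_\ell)\le C\{L+\mathbb P(Q<9)\}.\tag{10}$$

This suffices. Applying (10) to the variables $3X_i/s$ gives the bound $C\{L(s/3)+\mathbb P(Q<s^2)\}$, and $L(s/3)\le54L(s)$. To see the last inequality, note that the first sum in $L$ grows by a factor of at most $27$. The change in the truncated means is controlled by the inequality $|X_i|/s\le9d_i^2|X_i|^3/s^3$ on $\{s/3<d_i|X_i|\le s\}$.

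We may assume $L>0$, since otherwise $Q=0$ almost surely and (10) is trivial.

### 5.1. Truncation

We cannot discard the event that some $d_i|X_i|$ exceeds $1$, since its probability may be much larger than $L$. Instead we keep the large values in an additive error term. Put $\mu_i=1/d_i$ and
$$x_i=X_i\mathbf 1\{d_i|X_i|\le1\},\qquad r_i=\min\{1,|X_i|\}\mathbf 1\{d_i|X_i|>1\},\qquad \zeta_i=(d_i^2x_i^2+d_ir_i)^{1/2}.$$
Also put
$$y_i=\sum_{j\in A_i}x_j,\qquad S_0=\sum_ix_i,\qquad Q_0=\sum_ix_iy_i,\qquad D=\sum_ir_i .$$
If $d_i|X_i|\le1$ then $\zeta_i\le1$, and otherwise $\zeta_i\ge1$. Hence
$$\mu_i\min\{\zeta_i^2,\zeta_i^3\}=d_i^2|x_i|^3+r_i=\min\{1,|X_i|,d_i^2|X_i|^3\}.$$
Consequently,
$$L=\sum_i\mu_i\mathbb E\min\{\zeta_i^2,\zeta_i^3\}+\sum_i|\mathbb Ex_i|=\sum_id_i^2\,\mathbb E|x_i|^3+\mathbb ED+\sum_i|\mathbb Ex_i|.\tag{11}$$

On $\{D<1\}$ we have $|X_i-x_i|=r_i$ for all $i$. Admissibility gives $\sum_{j\sim i}|x_j|\le1$. Therefore
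$$|S-S_0|\le D,\qquad |Q-Q_0|\le2D+D^2\le3D\qquad\text{on }\{D<1\}.\tag{12}$$

Let $w(u,q)=u/\sqrt{q\vee1}$. For $a,b\in\{-1,1\}$ define
$$\tilde S=S_0+aD,\qquad \tilde Q=Q_0+3bD,\qquad \tilde W=\tilde W_{a,b}=w(\tilde S,\tilde Q).$$
These random variables are bounded.

### 5.2. The main estimate

**Proposition 7.** *For each choice of $a,b$, we have $\Delta(\tilde W)\le C\{L+\mathbb P(\tilde Q<1)\}$.*

*Proof.* Write $\Delta=\Delta(\tilde W)$ and $p_0=\mathbb P(\tilde Q<1)$. Fix $z$ and $\varepsilon$, and use the notation of Section 4.

**Step 1: deleting a neighborhood.** The matrix $G_{ij}=\mu_j\mathbf 1\{i\sim j\}$ satisfies (5), by admissibility and the symmetry of $\sim$. Hence so does $K=(\mathrm{Id}+G+G^2)/3$. Define $M_i$ from this $K$ as in Section 3, so that
$$3M_i^2=\zeta_i^2+\sum_{j\sim i}\mu_j\zeta_j^2+\sum_{j\sim i}\sum_{k\sim j}\mu_j\mu_k\zeta_k^2 .$$
Let $D_i=\sum_{j\in A_i}r_j$. We have $|x_j|\le\mu_j\min\{1,\zeta_j\}$ and $r_j\le\mu_j\zeta_j^2$. Using the Cauchy–Schwarz inequality for $y_i$, we get
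$$|x_i|\le2\mu_i\min\{1,M_i\},\qquad |y_i|\le2M_i,\qquad D_i\le3M_i^2.\tag{13}$$

Obtain $(\tilde S_i,\tilde Q_i)$ from $(\tilde S,\tilde Q)$ by replacing $x_j$ and $r_j$ by $0$ for all $j\in A_i$. By (LD1), this pair is independent of $X_i$. We have $\tilde S-\tilde S_i=y_i+aD_i$, and
$$\begin{aligned}|\tilde Q-\tilde Q_i|&\le2\sum_{j\sim i}\sum_{k\sim j}|x_jx_k|+3D_i\\&\le\sum_{j\sim i}\sum_{k\sim j}\mu_j\mu_k(\zeta_j^2+\zeta_k^2)+9M_i^2\le12M_i^2 .\end{aligned}\tag{14}$$
Thus $(\tilde S_i,\tilde Q_i)$ lies in the rectangle
$$\Gamma_i=\{(u,q):|u-\tilde S|\le2M_i+3M_i^2,\ |q-\tilde Q|\le12M_i^2\}.$$

**Step 2: decoupling.** The function $\arctan w(u,q)$ is $1$-Lipschitz in $u$. It is $\frac14$-Lipschitz in $q$, because its $q$-derivative is $-w/\{2q(1+w^2)\}$ for $q>1$ and $0$ for $q<1$. On $\Gamma_i$ it therefore differs from $\arctan\tilde W$ by at most
$$\min\{\pi,\ 2M_i+6M_i^2\}\le10M_i.$$
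Setting $T=\delta(\tilde W)$, we obtain
$$|\delta(w(u,q))-T|\le M_i\qquad\text{for }(u,q)\in\Gamma_i.\tag{15}$$
In particular, $T_i=\delta(w(\tilde S_i,\tilde Q_i))$ satisfies $|T-T_i|\le M_i$. It is also independent of $\zeta_i$.

The density of $\arctan Z$ is at most $\sup_w(1+w^2)\varphi(w)=2\varphi(1)<\frac12$. The event $\{T\le t\}$ says that $\tilde W$ lies in an interval. Hence $\mathbb P(T\le t)\le10t+2\Delta$. Lemma 5 and (11) now give
$$\sum_i\mu_i\mathbb E\Psi_i(\eta)\le CL(1+\Delta/\eta)\qquad(\eta>0).\tag{16}$$
Since $T<1$, we have $\Psi_i(1)=M_i^2\min\{1,M_i\}$.

**Step 3: Stein's identity.** Define the continuous function
$$F(u,q)=\begin{cases}q^{-1/2}f(u/\sqrt q),&q\ge1,\\ e^{q-1}f(u),&q<1.\end{cases}$$
It is locally Lipschitz in $q$, and its partial derivative $F_u$ is locally Lipschitz in $u$. With $w=w(u,q)$, Lemma 6 gives
$$|F|\le\min\{1,4\alpha\},\qquad |F_u|\le1,\qquad |F_q|\le1+|wf'(w)|,\qquad |F_{uu}|\le|f''(w)|.\tag{17}$$
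The third bound holds for $q\ne1$, and the fourth for $w\ne z,z+\varepsilon$.

For $q\ge1$ we have the exact identity
$$qF_u-uF=f'(w)-wf(w)=h(w)-\mathbb Eh(Z).$$
For $q<1$ we have $|qF_u-uF|\le e^{q-1}(|q|+1)\le2$. Replacing the coefficients $\tilde Q,\tilde S$ by $Q_0,S_0$ costs at most $4D$. Hence
$$|\mathbb Eh(\tilde W)-\mathbb Eh(Z)|\le3p_0+4\,\mathbb ED+\big|\mathbb E[S_0F(\tilde S,\tilde Q)-Q_0F_u(\tilde S,\tilde Q)]\big|.$$
Put
$$\mathcal E_i=F(\tilde S,\tilde Q)-F(\tilde S_i,\tilde Q_i)-y_iF_u(\tilde S,\tilde Q).$$
The expression inside the last expectation equals $\sum_ix_i\mathcal E_i+\sum_ix_iF(\tilde S_i,\tilde Q_i)$. By independence, $|\mathbb E[x_iF(\tilde S_i,\tilde Q_i)]|\le|\mathbb Ex_i|$. By (11),
$$|\mathbb Eh(\tilde W)-\mathbb Eh(Z)|\le3p_0+4L+\sum_i\mathbb E|x_i\mathcal E_i|.\tag{18}$$

**Step 4: the remainder.** We claim that
$$|x_i\mathcal E_i|\le C\mu_i\{\Psi_i(1)+\Psi_i(\alpha)+\Psi_i(\varepsilon)\}.\tag{19}$$
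Write $I_i(\eta)=\mathbf 1\{T\le\eta+M_i\}$, so that $I_i(1)=1$. By (8), (9), (15) and (17), on $\Gamma_i$ we have
$$|F_q|\le C\{1+I_i(\alpha)/\alpha\},\qquad |F_{uu}|\le C\sum_{\eta\in\{1,\alpha,\varepsilon\}}I_i(\eta)/\eta .$$
Split $\mathcal E_i=\mathcal E_{i1}+\mathcal E_{i2}+\mathcal E_{i3}$, where
$$\begin{aligned}
\mathcal E_{i1}&=F(\tilde S,\tilde Q)-F(\tilde S-y_i,\tilde Q)-y_iF_u(\tilde S,\tilde Q),\\
\mathcal E_{i2}&=F(\tilde S-y_i,\tilde Q)-F(\tilde S_i,\tilde Q),\\
\mathcal E_{i3}&=F(\tilde S_i,\tilde Q)-F(\tilde S_i,\tilde Q_i).
\end{aligned}$$
All three increments are along segments in $\Gamma_i$. In each case we bound $|x_i|$ by (13).

*First term.* Taylor's formula and the bound $|F_u|\le1$ give
$$|\mathcal E_{i1}|\le\min\Big\{2|y_i|,\ y_i^2\sup_{\Gamma_i}|F_{uu}|\Big\}\le CM_i\sum_{\eta\in\{1,\alpha,\varepsilon\}}\min\{1,M_i/\eta\}I_i(\eta).$$
Multiplying by $|x_i|\le2\mu_iM_i$ gives a bound of the form (19).

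*Second term.* We have $|\mathcal E_{i2}|\le D_i\le3M_i^2$. Hence $|x_i\mathcal E_{i2}|\le6\mu_i\Psi_i(1)$.

*Third term.* If $I_i(\alpha)=0$, then (14) gives $|\mathcal E_{i3}|\le CM_i^2$, so $|x_i\mathcal E_{i3}|\le C\mu_i\Psi_i(1)$. If $I_i(\alpha)=1$, we also use $|F|\le4\alpha$ and obtain
$$|\mathcal E_{i3}|\le C\min\{\alpha,M_i^2/\alpha\}\le CM_i\min\{1,M_i/\alpha\}.$$
In that case $|x_i\mathcal E_{i3}|\le C\mu_i\Psi_i(\alpha)$. This proves (19).

**Step 5: solving for $\Delta$.** If $|z|\le1+1/\varepsilon$, then $1/\alpha\le3/\varepsilon$. For such $z$, (16), (18) and (19) give
$$|\mathbb Eh_{z,\varepsilon}(\tilde W)-\mathbb Eh_{z,\varepsilon}(Z)|\le3p_0+C_0L(1+\Delta/\varepsilon),$$
with an absolute constant $C_0$. Since $h_{z-\varepsilon,\varepsilon}\le\mathbf 1_{(-\infty,z]}\le h_{z,\varepsilon}$, it follows that
$$|\mathbb P(\tilde W\le z)-\Phi(z)|\le\varepsilon+3p_0+C_0L(1+\Delta/\varepsilon)\qquad(|z|\le1/\varepsilon).$$
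By monotonicity of distribution functions, extending this to all $z$ costs at most $1-\Phi(1/\varepsilon)\le\varepsilon$. Therefore
$$\Delta\le2\varepsilon+3p_0+C_0L+C_0L\Delta/\varepsilon .$$
If $2C_0L>1$, the proposition is trivial. Otherwise take $\varepsilon=2C_0L$ to get $\Delta\le10C_0L+6p_0$. ∎

### 5.3. Proof of (10) for $W_1$

Let $\Omega_0=\{D<1,\ Q\ge9\}$. Then $\mathbb P(\Omega_0^c)\le L+\mathbb P(Q<9)$. By (12), on $\Omega_0$ we have $\tilde Q\ge Q-6D>1$. Proposition 7 therefore gives, for all four choices of signs,
$$\Delta(\tilde W_{a,b})\le C\{L+\mathbb P(Q<9)\}.$$

On $\Omega_0$, the inequality $W_1\le z$ is equivalent to $S\le z\sqrt{Q\vee1}$. Take $b=1$ if $z\ge0$, and $b=-1$ if $z<0$. By (12), on $\Omega_0$,
$$\tilde W_{1,-b}\le z\ \Longrightarrow\ W_1\le z\ \Longrightarrow\ \tilde W_{-1,b}\le z.$$
This proves (10) for $\ell=1$.

### 5.4. Proof of (10) for $W_2$ and $W_3$

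We use the following elementary fact. If each member of a finite family $(V_e)$ of square-integrable variables is correlated with at most $N$ members, itself included, then
$$\operatorname{Var}\Big(\sum_eV_e\Big)\le N\sum_e\mathbb EV_e^2.\tag{20}$$
It follows from $2|\operatorname{Cov}(V_e,V_{e'})|\le\mathbb EV_e^2+\mathbb EV_{e'}^2$.

Now let $d_i=d$ and $\ell\in\{2,3\}$. Expanding the definitions gives
$$Q_\ell=Q-S\,\Xi,\qquad \Xi=\frac1n\sum_jc_jX_j .$$
For $\ell=2$ the coefficients are $c_j=|\{i:j\in A_i\}|$. For $\ell=3$ they are
$$c_j=|\{i:j\in A_i\}|+|A_j|-\frac1n\sum_i|A_i|.$$
In both cases $|c_j|\le2d$.

We may assume that $L\le\frac14$ and $\mathbb P(Q<9)\le\frac14$, so that $\mathbb P(\Omega_0)\ge\frac12$. Put $\Lambda=d\sum_j\mathbb Ex_j^2$. Since $|Q_0|\le d\sum_jx_j^2$, and $Q_0\ge6$ on $\Omega_0$, we have $\Lambda\ge1$. Hölder's inequality and (11) give $\Lambda\le dn^{1/3}(L/d^2)^{2/3}$, that is,
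$$d/n\le L^2/\Lambda^3 .$$
By (LD1) and (20), $\operatorname{Var}(\sum_jc_jx_j)\le4d^2\Lambda$. Consequently,
$$\mathbb E[|\Xi|;\Omega_0]\le\frac{2d}n\Big(\sqrt\Lambda+\sum_j|\mathbb Ex_j|+\mathbb ED\Big)\le\frac{2L^2(\sqrt\Lambda+L)}{\Lambda^3}\le4L^2 .$$
By Markov's inequality, the event
$$\Omega_1=\Omega_0\cap\{|\Xi|\le L\}\cap\{|W_1|\le1/(2L)\}$$
satisfies $\mathbb P(\Omega_1^c)\le\mathbb P(Q<9)+CL+2\Delta(W_1)$.

On $\Omega_1$ we have $Q_\ell=Q(1-v)$, where $v=W_1\Xi/\sqrt Q$ and $|v|\le L|W_1|\le\frac12$. Thus $Q_\ell>0$. Since $|(1-v)^{-1/2}-1|\le|v|$ for $|v|\le\frac12$, we get
$$|W_\ell-W_1|\le LW_1^2\le|W_1|/2.$$

Suppose that $\Omega_1$ occurs and exactly one of $W_\ell\le z$ and $W_1\le z$ holds. Then $z\ne0$, because $W_\ell$ and $W_1$ have the same sign. Also $|W_1-z|\le LW_1^2\le|W_1|/2$. Hence $W_1$ lies in the interval
$$\{w:\ 2/3\le w/z\le2,\ \ |w-z|\le4Lz^2\}.$$
Its Gaussian measure is at most $8Lz^2\varphi(2z/3)\le CL$. So $W_1$ lies in it with probability at most $CL+2\Delta(W_1)$. Altogether,
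$$\Delta(W_\ell)\le5\Delta(W_1)+\mathbb P(Q<9)+CL.$$
This proves (10), and with it Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(i).** Scale so that $\sigma=1$. By (LD1), $\mathbb EQ=1$. Apply Theorem 1 with $d_i=d$ and $s=\frac12$. By (4) and the inequality $\min\{u,d^2u^3\}\le du^2$,
$$L(\tfrac12)\le16\sum_i\mathbb E\min\{dU_i^2,d^2U_i^3\}.\tag{21}$$

For $e=(i,j)\in\mathcal P$ put
$$V_e=X_iX_j,\qquad V_e'=V_e\mathbf 1\{\rho|V_e|\le1\},\qquad V_e''=V_e-V_e'.$$
If $Q<\frac14$, then one of $\sum_e(V_e'-\mathbb EV_e')$ and $\sum_e(V_e''-\mathbb EV_e'')$ exceeds $\frac38$ in absolute value. Apply Chebyshev's inequality and (20) to the first sum, and Markov's inequality to the second. Since $|V_e|\le\max\{U_i^2,U_j^2\}$, this gives
$$\mathbb P(Q<\tfrac14)\le C\sum_{e\in\mathcal P}\mathbb E\min\{|V_e|,\rho V_e^2\}\le Cd\sum_i\mathbb E\min\{U_i^2,\rho U_i^4\}.\tag{22}$$
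Adding (21) and (22) proves the first inequality. The second follows from $\min\{a,b+c\}\le b+\sqrt{ac}$ for $a,b,c\ge0$. ∎

**Proof of Theorem 2(ii).** Scale so that $s=1$, and use the notation of Section 5.1. The hypothesis is $\mathbb EQ_0\ge2$. By (20), (11) and $|x_i|\le1/d$,
$$\operatorname{Var}Q_0\le\rho\sum_{(i,j)\in\mathcal P}\mathbb E[x_i^2x_j^2]\le\rho d\sum_i\mathbb Ex_i^4\le\rho L/d^2.$$
By (12),
$$\mathbb P(Q<1)\le\mathbb P(D\ge\tfrac16)+\mathbb P(Q_0<\tfrac32)\le6L+4\rho L/d^2.$$
Now apply Theorem 1. ∎

**Proof of Corollary 3.** In each case we bound $\rho$ and apply Theorem 2(i).

(a) If $j\sim i$, then $A_j\cap B_i$ contains $i$ or $j$. Hence $d\le\kappa$. For $(i,j),(k,l)\in\mathcal P$, the vectors $(X_i,X_j)$ and $(X_k,X_l)$ are independent unless $A_k\cap B_i\ne\emptyset$. Hence $\rho\le\kappa d$. The minimum in Theorem 2(i) is then at most $2d^2U_i^3$ when $\kappa U_i\le1$, and at most $dU_i^2$ otherwise.

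(b) Both $|A_i|$ and $|\{j:i\in A_j\}|$ are at most $\kappa_*$, so $d\le2\kappa_*$. The vector $(X_k,X_l)$ is independent of $(X_i,X_j)$ unless $k$ or $l$ lies in $A_{ij}$. Hence $\rho\le2\kappa_*d$, and $d(d+\sqrt\rho)\le Cd^{3/2}\kappa_*^{1/2}$.

(c) The same count with $A_{ij}=A_i\cup A_j$ gives $\rho\le4d^2$. Considering the cases $dU_i\le1$ and $dU_i>1$ separately, the minimum in Theorem 2(i) is at most $5\min\{dU_i^2,d^2U_i^3\}$. Finally, $\min\{t^2,t^3\}\le t^p$ for $t\ge0$ and $2<p\le3$. ∎

## 7. Sharpness and examples

**The bound $Cd^2\gamma$ is optimal.** Fix an integer $d\ge1$ and $t\in(0,1]$. Choose an even $m\ge t^{-2}$ and put $p=1/(mt^2)$. Let $\xi_1,\dots,\xi_m$ be independent, with $\mathbb P(\xi_k=\pm1)=p/2$ and $\mathbb P(\xi_k=0)=1-p$. Take $m$ disjoint cliques of size $d$, and set $X_i=\xi_k$ on the $k$th clique. Then
$$\sigma^2=d^2mp,\qquad d^2\gamma=(mp)^{-1/2}=t.$$

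Let $N=\xi_1+\dots+\xi_{m/2}$. By Chebyshev's inequality, $\mathbb P(|N|\le1/t)\ge\frac12$. The interval $[-1/t,1/t]$ contains at most $3/t$ integers. By symmetry and the Cauchy–Schwarz inequality,
$$\mathbb P(S=0)=\sum_k\mathbb P(N=k)^2\ge t/12.$$
Since $W_\ell=0$ whenever $S=0$, we get $\Delta(W_\ell)\ge d^2\gamma/24$. Thus the third-moment bound in Corollary 3(c) is attained, up to an absolute constant, for every $d$ and every value of $d^2\gamma$ in $(0,1]$.

**Theorem 1 applies when the ordinary central limit theorem fails.** Let $\xi_k,\xi_k'$ for $1\le k\le m$, and $\chi$, be independent uniform signs. Take the $n=3m$ variables
$$\xi_k,\qquad\chi\xi_k,\qquad\xi_k'\qquad(1\le k\le m),$$
and let $A_i$ be the triple containing $i$. Given $\chi$ and all the other triples, each variable is a uniform sign. So (LD1) holds with $d=3$. Here
$$Q=\sum_k\big((1+\chi)\xi_k+\xi_k'\big)^2\ge m .$$
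Theorem 1 with $s=\sqrt m$ gives $\Delta(W_\ell)\le Cn^{-1/2}$. In contrast, $S/\sqrt m$ converges to the equal mixture of $N(0,1)$ and $N(0,5)$, so $S/\sigma$ is not asymptotically normal.

**The lower-tail term is necessary.** In the preceding example, delete the variables $\xi_k'$ and let $\mathbb P(\chi=-1)=p$. Then $L(\sqrt m)\le Cm^{-1/2}$ and $\mathbb P(Q<m)=p$. Since $S=0$ on $\{\chi=-1\}$, we have $\Delta(W_\ell)\ge p/2$ for every $m$.

**The improvement persists for bounded degree.** On $J=\mathbb Z/n\mathbb Z$, let
$$X_i=\xi_i+n^{1/8}(\xi_i'-\xi_{i+1}'),$$
where the $\xi_i,\xi_i'$ are independent uniform signs. Then $d=3$, $\sigma^2=n$ and $\gamma\asymp n^{-1/8}$, while $\theta\asymp\lambda\asymp n^{1/4}$. The right sides of (1) and (2) tend to infinity. Corollary 3 gives $\Delta(W_\ell)\le Cn^{-1/8}$.
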